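\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\calA}{\mathcal A}
\newcommand{\bfl}{\mathbf l}
\newcommand{\bfA}{\mathbf A}
\newcommand{\bfB}{\mathbf B}
\newcommand{\bfC}{\mathbf C}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\title{The Conway and HOMFLY symbols of the Drinfeld associator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Through the Magnus expansion of pure braids, the Conway polynomial defines a linear map on horizontal chord diagrams with three strands, called its symbol. Duzhin conjectured that this map sends the Drinfeld associator to an alternating generating series of the multiple zeta values with all entries at least $2$. We prove this conjecture. Further, we sum the series as a quotient of gamma functions and show that its coefficients increase to $\cos(\pi\sqrt5/2)/\pi$. We extend the evaluation to arbitrary associators and, for the Drinfeld associator, to the HOMFLY polynomial.
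\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\bfl=(l_1,\dots,l_k)$ be a tuple of positive integers with $l_1\ge2$. The \emph{multiple zeta value} (MZV) of \emph{depth} $k$ and \emph{weight} $|\bfl|:=l_1+\dots+l_k$ is
\[
 \zeta(\bfl):=\sum_{n_1>\dots>n_k>0}\frac1{n_1^{l_1}\cdots n_k^{l_k}}.
\]
These numbers are coefficients of the \emph{Drinfeld associator} \cite{Dr}
\[
 \Phi(A,B)=1-\zeta(2)[A,B]-\zeta(3)[A+B,[A,B]]+\cdots\in\C\langle\!\langle A,B\rangle\!\rangle .
\]
We use two standard facts about it (see \cite[Chapter 10]{CDM}). First, $\log\Phi$ is a Lie series without linear term. Second, if $\Phi[W]$ denotes the coefficient of a word $W$, then
\begin{equation}\label{eq:coeff}
 \Phi[A^{l_1-1}B\cdots A^{l_k-1}B]=(-1)^k\zeta(l_1,\dots,l_k)\qquad(l_1\ge2).
\end{equation}

In knot theory $\Phi$ is regarded as a series of horizontal chord diagrams on three strands. Such series also arise as Magnus expansions $\mu(g)$ of pure braids $g$, and $\mu$ is a universal finite type invariant \cite{MW,Pa}. The short-circuit closure of Mostovoy and Stanford \cite{MS} turns $g$ into a knot $\kappa(g)$. Hence the Conway polynomial of $\kappa(g)$, in the variable $t$, can be written as $\chi(\mu(g))$ with a linear map $\chi$, called the \emph{Conway symbol}. The definitions are recalled in Section~\ref{sec:frame}.

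Duzhin \cite{Du} determined $\chi$ on the basis of descending diagrams and computed the first terms of $\chi(\Phi)$. Set
\[
 \zeta_w^{(k)}:=\sum_{\substack{l_1+\dots+l_k=w\\ l_1,\dots,l_k\ge2}}\zeta(l_1,\dots,l_k),
 \qquad
 c_n:=\sum_{k=1}^n(-1)^k\zeta^{(k)}_{n+k}.
\]
His computation led to the following statement.

\begin{conj}[Duzhin]\label{conj:D}
We have $\chi(\Phi)=1+\sum_{n\ge1}c_nt^{2n}$.
\end{conj}

\begin{rem}
The arguments of $\Phi$ are often divided by $2\pi i$. This matters here, because $c_n$ mixes different weights. Conjecture~\ref{conj:D} refers to the normalization \eqref{eq:coeff}. To cover every normalization, we work with $\Phi_\hbar:=\Phi(\hbar A,\hbar B)$.
\end{rem}

To our knowledge, no proof of the conjecture has appeared. We prove it in Theorem~\ref{thm:main}. We then show that
\begin{equation}\label{eq:gamma}
 \chi(\Phi)=\frac{\Gamma(1-t^2)}{\Gamma(1-\alpha)\Gamma(1-\beta)},
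 \qquad \alpha+\beta=t^2,\quad\alpha\beta=-t^2,
\end{equation}
and that an analogous formula holds for every associator (Theorem~\ref{thm:any}). For $n\ge2$, the number $-c_n$ is the value at $n$ of an explicit Dirichlet series with positive coefficients, which gives the monotonicity and the limit of the $c_n$ (Theorem~\ref{thm:dir}). Finally, we evaluate the symbol of the HOMFLY polynomial on $\Phi_\hbar$ (Theorem~\ref{thm:homfly}).

The proofs are elementary. The main point is that, although $\mu$ is not multiplicative, $\chi$ is a matrix coefficient of a two-dimensional representation of the whole algebra of diagrams. It can therefore be evaluated directly on words in $A$ and $B$, and it vanishes on every word whose coefficient in $\Phi$ needs regularization.

Several ingredients are classical. Products of $2\times2$ matrices for the polynomials of two-bridge links appear in Lickorish and Millett \cite{LiM}. Le and Murakami \cite{LM} obtained relations among MZVs by applying the HOMFLY weight system to the Kontsevich integral. The hypergeometric summation in Lemma~\ref{lem:gauss} is that of Ohno and Zagier \cite{OZ}, and their theorem also contains the expression of $\zeta_w^{(k)}$ by single zeta values.

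\section{Algebraic framework}\label{sec:frame}

Let $\sigma_1,\sigma_2$ be the standard generators of the braid group on three strands. The crossing $\sigma_i$ is positive when both strands point downwards, and in a product $gg'$ the braid $g$ is placed above $g'$. The pure braid group $P_3$ is generated by
\[
 x_{12}:=\sigma_1^2,\qquad x_{23}:=\sigma_2^2,\qquad x_{13}:=\sigma_2\sigma_1^2\sigma_2^{-1},
\]
and its center is generated by the full twist $\Delta^2=x_{12}x_{13}x_{23}$. Writing $F(\cdot,\cdot)$ for a free group, we have
\begin{equation}\label{eq:P3}
 P_3=F(x_{12},x_{23})\times\langle\Delta^2\rangle=F(x_{23},x_{13})\rtimes\langle x_{12}\rangle .
\end{equation}

The algebra $\calA$ of \emph{horizontal chord diagrams} is generated over $\C$ by $A=t_{12}$, $B=t_{23}$ and $C=t_{13}$, all of degree one, subject to the condition that $A+B+C$ is central. It has a basis consisting of the \emph{descending diagrams} $W(B,C)A^m$, where $W$ is a word and $m\ge0$.

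By \eqref{eq:P3}, each $g\in P_3$ is uniquely of the form $V(x_{23},x_{13})\,x_{12}^m$, with $V$ in the free group and $m\in\Z$. Its \emph{Magnus expansion} is
\[
 \mu(g):=V(1+B,1+C)\,(1+A)^m,
\]
an element of the completion of $\calA$ with respect to the degree.

The \emph{short-circuit closure} $\kappa(g)$ is the long knot obtained by joining the upper ends $2,3$ by a cap and the lower ends $1,2$ by a cup. Strands $1$ and $3$ are oriented downwards and strand $2$ upwards.

We normalize the HOMFLY polynomial by $P(\text{unknot})=1$ and
\begin{equation}\label{eq:skein}
 aP(L_+)-a^{-1}P(L_-)=tP(L_0).
\end{equation}
A disjoint trivial circle multiplies $P$ by $\delta:=(a-a^{-1})/t$. The Conway polynomial is the specialization $a=1$.

The \emph{HOMFLY symbol} is the linear map $\chi_P\colon\calA\to\C[a^{\pm1},t]$ such that
\begin{equation}\label{eq:symbol}
 \chi_P(\mu(g))=P(\kappa(g))\qquad\text{for all }g\in P_3.
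\end{equation}
Here $\chi_P$ is applied degree by degree, and the sum is taken in $\C[[a-1,t]]$. Its existence and uniqueness are checked in Proposition~\ref{prop:symbol}. The Conway symbol $\chi$ is defined in the same way with $a=1$.

We will repeatedly use the identity
\begin{equation}\label{eq:central}
 \Phi(\hbar(X+Z),\hbar Y)=\Phi(\hbar X,\hbar Y)\qquad\text{if }[Z,X]=[Z,Y]=0,
\end{equation}
which holds because $\log\Phi$ is a Lie series without linear term.

\section{Symbols as matrix coefficients}

Put
\[
 q:=a^2,\qquad r:=a^{-4},\qquad u:=a^2t^2-(a^2-1)^2 .
\]
By \eqref{eq:P3}, there is a representation $\rho$ of $P_3$ with
\[
 \rho(x_{12})=\mat1u0q,\qquad \rho(x_{23})=\mat101q,\qquad\rho(\Delta^2)=I .
\]
We write $M_{11}$ for the upper left entry of a matrix $M$.

\begin{lem}\label{lem:skein}
For all $g\in P_3$ we have $P(\kappa(g))=\rho(g)_{11}$.
\end{lem}

\begin{proof}
We have $\Delta^2=x_{23}\cdot\sigma_1\sigma_2^2\sigma_1$. Directly below the cap, the first factor is removed by first Reidemeister moves. The second factor is a loop of strand $1$ around the other two strands, and it can be lifted over the cap. Thus $\kappa(\Delta^2g)=\kappa(g)$, and we may assume that $g$ is a word in $x_{12}^{\pm1}$ and $x_{23}^{\pm1}$.

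Adjacent strands have opposite orientations, so both crossings of $\sigma_i^2$ are negative. Changing one of them gives the identity braid. Smoothing it gives, after a first Reidemeister move, the cup-cap tangle $E_i$ on the strands $i,i+1$. The same holds for $\sigma_i^{-2}$, with positive crossings. By \eqref{eq:skein}, we may therefore substitute
\[
 \sigma_i^2\longmapsto a^2-atE_i,\qquad\sigma_i^{-2}\longmapsto a^{-2}+a^{-1}tE_i .
\]
These two expressions are inverse to each other, since $E_i^2=\delta E_i$.

Let $v$ be the planar tangle with a cup at the positions $1,2$ and a through strand at position $3$. Let $v'$ have a cup at $2,3$ and a through strand at $1$. Stacking gives
\[
 E_1v=\delta v,\qquad E_1v'=v,\qquad E_2v=v',\qquad E_2v'=\delta v'.
\]
Attaching the cap and evaluating $P$ is the functional $\ell$ with $\ell(v)=1$ and $\ell(v')=\delta$. Hence $P(\kappa(g))=\ell(gv)$.

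Over $\C(a,t)$, take the basis consisting of $v$ and $v'':=(q-1)v-at\,v'$. Since $at\delta=q-1$, we get $\ell(v'')=0$ and
\[
 x_{12}v=v,\qquad x_{12}v''=uv+qv'',\qquad x_{23}v=v+v'',\qquad x_{23}v''=qv''.
\]
In this basis the action is $\rho$, and $\ell$ is the first coordinate.
\end{proof}

Since $\rho(x_{13})=\rho(x_{12})^{-1}\rho(x_{23})^{-1}$, we have
\begin{equation}\label{eq:BC}
 \bfB:=\rho(x_{23})-I=\mat001{q-1},\qquad
 \bfC:=\rho(x_{13})-I=\mat{ru}{-ru}{-r}{r-1}.
\end{equation}
To the third generator we do not assign $\rho(x_{12})-I$, but the matrix
\begin{equation}\label{eq:A}
 \bfA:=ru\,I-\bfB-\bfC=\mat0{ru}{r-1}{ru-r-q+2}.
\end{equation}

\begin{prop}\label{prop:symbol}
There is a unique linear map $\chi_P$ satisfying \eqref{eq:symbol}. It is given by
\begin{equation}\label{eq:desc}
 \chi_P\big(W(B,C)A^m\big)=
 \begin{cases}W(\bfB,\bfC)_{11}&\text{if }m=0,\\0&\text{if }m>0.\end{cases}
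\end{equation}
The same holds for $\chi$, with $a=1$.
\end{prop}

\begin{proof}
The linear extension of $\mu$ to the group algebra sends
\[
 W(x_{23}-1,x_{13}-1)(x_{12}-1)^m
\]
to $W(B,C)A^m$. This proves uniqueness.

For existence, define $\chi_P$ by \eqref{eq:desc}. Modulo the ideal $\mathfrak m=(a-1,t)$, both $\bfB$ and $\bfC$ are strictly lower triangular. So a product of $n$ of them has entries in $\mathfrak m^{\lfloor n/2\rfloor}$, and we may substitute $\bfB,\bfC$ into any power series. For $g=V(x_{23},x_{13})x_{12}^m$ this gives
\[
 \chi_P(\mu(g))=V(I+\bfB,I+\bfC)_{11}=\rho(g)_{11},
\]
because $\rho(x_{12})$ fixes the first basis vector. Now apply Lemma~\ref{lem:skein}.
\end{proof}

\begin{thm}\label{thm:words}
Let $a=1$, so that $u=t^2$. The assignment
\[
 \pi(A)=\mat0u0u,\qquad\pi(B)=\mat0010,\qquad\pi(C)=\mat u{-u}{-1}0
\]
defines a representation of $\calA$, and $\chi(D)=\pi(D)_{11}$ for every $D\in\calA$. In particular,
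\[
 \chi(A^{l_1-1}B\cdots A^{l_k-1}B)=t^{2(l_1+\dots+l_k-k)}\qquad(k\ge0,\ l_1,\dots,l_k\ge2),
\]
and $\chi$ vanishes on all other words in $A$ and $B$.
\end{thm}

\begin{proof}
The three matrices are $\bfA,\bfB,\bfC$ at $a=1$. Their sum is the scalar matrix $uI$, so $\pi$ is a representation. The first column of $\pi(A)$ is zero. By \eqref{eq:desc}, the linear maps $\chi$ and $\pi(\cdot)_{11}$ thus agree on the descending diagrams, and hence on $\calA$.

It follows that $\chi$ vanishes on words ending in $A$. As the first row of $\pi(B)$ is zero, it also vanishes on words beginning with $B$. Every remaining word is a product of blocks $A^{l-1}B$ with $l\ge1$. For $l\ge2$ we have
\[
 \pi(A^{l-1}B)=u^{l-1}\mat1010,
\]
while $\pi(B)_{11}=0$. All the blocks are represented by lower triangular matrices, so their upper left entries multiply.
\end{proof}

\section{The Conway symbol of an associator}

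Throughout this section $a=1$ and $u=t^2$.

\subsection{Proof of Duzhin's conjecture}

\begin{thm}\label{thm:main}
We have
\[
 \chi(\Phi_\hbar)=1+\sum_{n\ge1}t^{2n}\sum_{k=1}^n(-1)^k\zeta^{(k)}_{n+k}\,\hbar^{n+k}.
\]
In particular, Conjecture~\ref{conj:D} is true.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:words}, only the words $A^{l_1-1}B\cdots A^{l_k-1}B$ with all $l_i\ge2$ contribute. Their coefficients are given by \eqref{eq:coeff}, so
\[
 \chi(\Phi_\hbar)=1+\sum_{k\ge1}\ \sum_{l_1,\dots,l_k\ge2}(-1)^k\zeta(\bfl)\,\hbar^{|\bfl|}\,t^{2(|\bfl|-k)}.
\]
Collect the terms with $|\bfl|-k=n$, noting that $|\bfl|\ge2k$ forces $k\le n$. Each power of $t$ occurs in finitely many terms, so we may set $\hbar=1$.
\end{proof}

\subsection{Generating series}

Let $\alpha,\beta$ be the roots of $X^2-uX-u$. The power sums $L_j:=\alpha^j+\beta^j$ are the polynomials in $u$ given by
\[
 L_0=2,\qquad L_1=u,\qquad L_{j+2}=u(L_{j+1}+L_j).
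\]
By induction, $L_j$ is divisible by $u^{\lceil j/2\rceil}$.

Let $\varphi\in\C\langle\!\langle A,B\rangle\!\rangle$ be any associator, that is, a group-like solution of Drinfeld's pentagon and hexagon equations without linear term. Define $\zeta_\varphi(\bfl)$ by \eqref{eq:coeff} with $\varphi$ in place of $\Phi$. Furusho \cite{Fu} proved that these numbers satisfy the double shuffle relations. We need only the stuffle relations for indices with $l_1\ge2$. By \cite{Ho}, they say that the linear map
\[
 M_{\bfl}:=\sum_{n_1>\dots>n_k>0}z_{n_1}^{l_1}\cdots z_{n_k}^{l_k}\longmapsto\zeta_\varphi(\bfl),\qquad 1\longmapsto1,
\]
is a homomorphism on the algebra spanned by $1$ and these quasi-symmetric functions.

\begin{thm}\label{thm:any}
For every associator $\varphi$,
\[
 \chi(\varphi)=\exp\bigg(\sum_{j\ge2}\frac{\zeta_\varphi(j)}{j}\,(u^j-L_j)\bigg).
\]
For $\varphi=\Phi$ and $|u|<1$, the series converges and
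\begin{equation}\label{eq:prod}
 \chi(\Phi)=\prod_{j\ge1}\Big(1-\frac{u}{j(j-u)}\Big)=\frac{\Gamma(1-u)}{\Gamma(1-\alpha)\Gamma(1-\beta)}.
\end{equation}
\end{thm}

\begin{proof}
We start from
\[
 1-\sum_{l\ge2}u^{l-1}z^l=\frac{1-uz-uz^2}{1-uz}=\frac{(1-\alpha z)(1-\beta z)}{1-uz}.
\]
Taking the product over $z=z_1,z_2,\dots$ and using $L_1=u$, we obtain
\begin{equation}\label{eq:qsym}
 1+\sum_{k\ge1}\ \sum_{l_1,\dots,l_k\ge2}(-1)^kM_\bfl\,u^{|\bfl|-k}
 =\exp\bigg(\sum_{j\ge2}\frac{M_{(j)}}{j}(u^j-L_j)\bigg).
\end{equation}
Apply the homomorphism $M_\bfl\mapsto\zeta_\varphi(\bfl)$ to each coefficient. By Theorem~\ref{thm:words}, the left side becomes $\chi(\varphi)$. This proves the first formula.

For $\varphi=\Phi$ the homomorphism is the substitution $z_j=1/j$. Since $\sum_{j\ge1}\sum_{l\ge2}|u|^{l-1}j^{-l}$ is finite for $|u|<1$, the left side of \eqref{eq:qsym} converges absolutely to the product in \eqref{eq:prod}. The $j$th factor equals $(1-\alpha/j)(1-\beta/j)/(1-u/j)$, and $\alpha+\beta=u$. The Weierstrass product for $1/\Gamma$ gives the last equality.
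\end{proof}

This proves \eqref{eq:gamma}.

\subsection{The coefficients}

For $m\ge1$ put $\alpha_m,\beta_m:=\frac12\big(m\pm\sqrt{m^2+4m}\big)$ and
\[
 w_m:=\frac{(-1)^m}{m!\,\Gamma(1-\alpha_m)\Gamma(1-\beta_m)}.
\]

\begin{thm}\label{thm:dir}
All $w_m$ are positive, and
\begin{equation}\label{eq:dir}
 c_n=-\sum_{m\ge1}\frac{w_m}{m^n}\qquad(n\ge2).
\end{equation}
Moreover, $c_1<c_2<c_3<\dots<0$, and for $n\ge2$
\[
 0<\frac1\pi\cos\frac{\pi\sqrt5}2-c_n\le\frac{\zeta(2)}{2^{n-1}}.
\]
\end{thm}

\begin{proof}
Let $f_j(u):=1-u/(j(j-u))$ and $F_N:=f_1\cdots f_N$. The rational function $F_N$ is bounded at infinity, and it has at most simple poles at $1,\dots,N$. Since $(1-u/m)f_m(u)\to-1/m$ as $u\to m$, its partial fraction expansion is
\[
 F_N(u)=F_N(\infty)-\sum_{m=1}^N\frac{w_{m,N}}{1-u/m},\qquad
 w_{m,N}:=\frac1m\prod_{\substack{j\le N\\j\ne m}}f_j(m).
\]
For $j<m$ we have $f_j(m)>1$. For $j>m$ we have $j(j-m)>m$, so $f_j(m)>0$. Thus $w_{m,N}>0$. Since $f_j(m)=1+O(j^{-2})$ for fixed $m$, the numbers $w_{m,N}$ have a positive limit as $N\to\infty$.

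The second equality in \eqref{eq:prod} holds for all $u\in\C$ as an identity of meromorphic functions. As $(1-u/m)\Gamma(1-u)\to(-1)^{m-1}/m!$ for $u\to m$, that limit is $w_m$.

For $n\ge1$, the coefficient of $u^n$ in $F_N$ is $-\sum_{m\le N}w_{m,N}m^{-n}$. It tends to $c_n$, because $F_N$ converges locally uniformly in $|u|<1$. Comparing the coefficients of $u$ in the two expressions for $F_N$ gives
\begin{equation}\label{eq:mass}
 \sum_{m\le N}\frac{w_{m,N}}m=\sum_{j\le N}\frac1{j^2}\le\zeta(2).
\end{equation}
Hence $\sum_{K<m\le N}w_{m,N}m^{-n}\le\zeta(2)/K$ for $n\ge2$, uniformly in $N$. We may therefore pass to the limit term by term, which proves \eqref{eq:dir}.

From \eqref{eq:mass} we also get $\sum_m w_m/m\le\zeta(2)=-c_1$. Together with \eqref{eq:dir}, this gives the strict monotonicity and
\[
 0<-w_1-c_n=\sum_{m\ge2}\frac{w_m}{m^n}\le2^{1-n}\zeta(2)\qquad(n\ge2).
\]
Finally $\alpha_1+\beta_1=1$, so the reflection formula yields $-w_1=\sin(\pi\alpha_1)/\pi=\cos(\pi\sqrt5/2)/\pi$.
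\end{proof}

\section{The HOMFLY symbol of the Drinfeld associator}

For general $a$, the first column of $\bfA$ is no longer zero, so words ending in $A$ contribute. We remove them by diagonalizing $\bfA$. Write
\[
 G(z):=\Gamma(1+\hbar z)=\exp\bigg(-\gamma\hbar z+\sum_{j\ge2}\frac{\zeta(j)}{j}(-\hbar z)^j\bigg),
\]
where $\gamma$ is Euler's constant. The next lemma is the formula of Ohno and Zagier \cite{OZ} in matrix form. We include a proof to fix the signs.

\begin{lem}\label{lem:gauss}
Let $X,Y$ be complex $2\times2$ matrices, $\ell$ a row vector and $v$ a column vector with $Xv=0$, $\ell Y=0$ and $\ell v=1$. Let $x,y$ be the traces of $X,Y$, and let $\xi_1,\xi_2$ be the eigenvalues of $X+Y$. Then, in $\C[[\hbar]]$,
\[
 \ell\,\Phi(\hbar X,\hbar Y)\,v=\frac{G(-x)\,G(y)}{G(\xi_1-x)\,G(\xi_2-x)}.
\]
\end{lem}

\begin{proof}
In a basis consisting of $v$ and a vector of $\ker\ell$, we have
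\[
 X=\mat0p0x,\qquad Y=\mat00{p'}y .
\]
Put $z:=pp'$, so that $\xi_1+\xi_2=x+y$ and $\xi_1\xi_2=-z$. Words beginning with $Y$ or ending in $X$ contribute nothing. Since $Y=\binom01(p',y)$, for $l_1\ge2$ we get
\[
 \ell X^{l_1-1}Y\cdots X^{l_k-1}Yv=z\,x^{l_1-2}\,\tau_{l_2}\cdots\tau_{l_k},
\]
where $\tau_1:=y$ and $\tau_l:=(z+xy)x^{l-2}$ for $l\ge2$.

MZVs are bounded, so the series obtained from \eqref{eq:coeff} converges absolutely for small $\hbar$. We may thus absorb $\hbar$ into $X,Y$ and assume that $x,y,z$ are small. Summing over all the indices except $n=n_1$, we find
\begin{align*}
 \ell\,\Phi(X,Y)\,v
 &=1-\sum_{n\ge1}\frac{z}{n(n-x)}\prod_{j=1}^{n-1}\Big(1-\frac yj-\frac{z+xy}{j(j-x)}\Big)\\
 &=1+\sum_{n\ge1}\frac{\xi_1\xi_2}{n(n-x)}\prod_{j=1}^{n-1}\frac{(j-\xi_1)(j-\xi_2)}{j(j-x)}
 ={}_2F_1(-\xi_1,-\xi_2;1-x;1).
\end{align*}
As $1-x+\xi_1+\xi_2=1+y$ has positive real part, Gauss's summation formula gives the result.
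\end{proof}

\begin{thm}\label{thm:homfly}
Let $\lambda_1,\lambda_2$ be the eigenvalues of $\bfA$ and $\nu_1,\nu_2$ those of $\bfA+\bfB$, with the matrices of \eqref{eq:BC} and \eqref{eq:A}. Then
\[
 \chi_P(\Phi_\hbar)=\frac{G(a^2-1)}{\lambda_2-\lambda_1}
 \bigg(\frac{\lambda_2\,G(\lambda_1-\lambda_2)}{G(\nu_1-\lambda_2)G(\nu_2-\lambda_2)}
 -\frac{\lambda_1\,G(\lambda_2-\lambda_1)}{G(\nu_1-\lambda_1)G(\nu_2-\lambda_1)}\bigg).
\]
In particular, the coefficient of each power of $\hbar$ lies in $\Q[\zeta(2),\zeta(3),\dots][a^{\pm1},t]$.
\end{thm}

\begin{proof}
First consider the right side. Euler's constant cancels, because $\nu_1+\nu_2=\lambda_1+\lambda_2+a^2-1$. The expression in parentheses is antisymmetric in $\lambda_1,\lambda_2$ and symmetric in $\nu_1,\nu_2$. So each coefficient of the right side is a polynomial over $\Q[\zeta(2),\zeta(3),\dots]$ in the traces and determinants of $\bfA$ and $\bfA+\bfB$.

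It therefore suffices to prove the formula for complex $(a,t)$ with $a\ne0$ and $\lambda_1\lambda_2(\lambda_1-\lambda_2)\ne0$. These points are dense: we have $\det\bfA=ru(1-r)$, and the discriminant of $\bfA$ equals $t^4$ at $a=1$.

Apply \eqref{eq:central} in $\calA$, then Proposition~\ref{prop:symbol}, and then \eqref{eq:central} for matrices. This gives
\[
 \chi_P(\Phi_\hbar)=\chi_P\big(\Phi(-\hbar(B+C),\hbar B)\big)
 =\Phi(-\hbar(\bfB+\bfC),\hbar\bfB)_{11}=\Phi(\hbar\bfA,\hbar\bfB)_{11}.
\]
Let $\ell=(1,0)$, so that $\ell\bfB=0$. Write $\binom10=v_1+v_2$ with $\bfA v_i=\lambda_iv_i$. From $\bfA_{11}=0$ we obtain
\[
 \ell v_1=\frac{\lambda_2}{\lambda_2-\lambda_1},\qquad\ell v_2=\frac{-\lambda_1}{\lambda_2-\lambda_1}.
\]
By \eqref{eq:central}, we may replace $\bfA$ by $X=\bfA-\lambda_1I$ in $\ell\,\Phi(\hbar\bfA,\hbar\bfB)v_1$. Lemma~\ref{lem:gauss} then applies with
\[
 Y=\bfB,\qquad v=\frac{v_1}{\ell v_1},\qquad x=\lambda_2-\lambda_1,\qquad y=a^2-1,\qquad\xi_i=\nu_i-\lambda_1 ,
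\]
and gives the first term of the formula. The vector $v_2$ gives the second term in the same way.
\end{proof}

\section{Numerical examples}

\begin{eg}
Theorems~\ref{thm:main} and~\ref{thm:any} give $c_1=-\zeta(2)\approx-1.644934$ and
\begin{align*}
 c_2&=-\zeta(3)+\zeta(2,2)=-\zeta(3)+\frac{\pi^4}{120}\approx-0.390314,\\
 c_3&=-\zeta(4)+\zeta(2,3)+\zeta(3,2)-\zeta(2,2,2)\\
    &=-\frac{\pi^4}{90}+\zeta(2)\zeta(3)-\zeta(5)-\frac{\pi^6}{5040}\approx-0.332698 .
\end{align*}
The first two coefficients of the Dirichlet series \eqref{eq:dir} are
\[
 w_1=-\frac1\pi\cos\frac{\pi\sqrt5}2\approx0.296675,\qquad
 w_2=-\frac{\sqrt3}{2\pi}\sin(\pi\sqrt3)\approx0.2056,
\]
and $c_n=-w_1-2^{-n}w_2+O(3^{-n})$.
\end{eg}

\begin{eg}
With $u=a^2t^2-(a^2-1)^2$, the series of Theorem~\ref{thm:homfly} begins with
\[
 \chi_P(\Phi_\hbar)=1-\zeta(2)\frac{u}{a^4}\,\hbar^2-\zeta(3)\frac{u\,t^2}{a^6}\,\hbar^3+O(\hbar^4).
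\]
At $a=1$ we may take $\lambda_1=0$, $\lambda_2=t^2$ and $\{\nu_1,\nu_2\}=\{\alpha,\beta\}$. The second term in Theorem~\ref{thm:homfly} then vanishes, and for $\hbar=1$ the first one reduces to \eqref{eq:gamma}.
\end{eg}

\begin{thebibliography}{CDM12}

\bibitem[CDM12]{CDM}
S.~Chmutov, S.~Duzhin and J.~Mostovoy, \emph{Introduction to Vassiliev knot invariants}, Cambridge University Press, 2012.

\bibitem[Dri91]{Dr}
V.~G.~Drinfeld, On quasitriangular quasi-Hopf algebras and on a group that is closely connected with $\mathrm{Gal}(\overline{\Q}/\Q)$, \emph{Leningrad Math. J.} \textbf{2} (1991), 829--860.

\bibitem[Duz12]{Du}
S.~V.~Duzhin, Conway polynomial and Magnus expansion, \emph{St. Petersburg Math. J.} \textbf{23} (2012), 541--550.

\bibitem[Fur11]{Fu}
H.~Furusho, Double shuffle relation for associators, \emph{Ann. of Math.} \textbf{174} (2011), 341--360.

\bibitem[Hof97]{Ho}
M.~E.~Hoffman, The algebra of multiple harmonic series, \emph{J. Algebra} \textbf{194} (1997), 477--495.

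\bibitem[LeM95]{LM}
T.~T.~Q.~Le and J.~Murakami, Kontsevich's integral for the Homfly polynomial and relations between values of multiple zeta functions, \emph{Topology Appl.} \textbf{62} (1995), 193--206.

\bibitem[LiM87]{LiM}
W.~B.~R.~Lickorish and K.~C.~Millett, A polynomial invariant of oriented links, \emph{Topology} \textbf{26} (1987), 107--141.

\bibitem[MS03]{MS}
J.~Mostovoy and T.~Stanford, On a map from pure braids to knots, \emph{J. Knot Theory Ramifications} \textbf{12} (2003), 417--425.

\bibitem[MW02]{MW}
J.~Mostovoy and S.~Willerton, Free groups and finite-type invariants of pure braids, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{132} (2002), 117--130.

\bibitem[OZ01]{OZ}
Y.~Ohno and D.~Zagier, Multiple zeta values of fixed weight, depth, and height, \emph{Indag. Math.} \textbf{12} (2001), 483--487.

\bibitem[Pap02]{Pa}
\c S.~Papadima, The universal finite-type invariant for braids, with integer coefficients, \emph{Topology Appl.} \textbf{118} (2002), 169--185.

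\end{thebibliography}

\end{document}
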